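\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\D}{{\rm d}}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\curl}{\mathop{\mathrm{curl}}\nolimits}
\newcommand{\weakto}{\rightharpoonup}

\begin{document}

\title{A short proof of the Gallay-\v{S}ver\'ak theorem\\
on the axisymmetric Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
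\maketitle

\begin{abstract}
Gallay and \v{S}ver\'ak proved that the axisymmetric Navier-Stokes
equations without swirl are globally well-posed for vorticities in
$L^1(\D r\dd z)$, that all solutions tend to zero in that space, and
that positive solutions with finite impulse are asymptotically
self-similar. We give a shorter, self-contained proof of these results
and of their extension to measures with small atomic part. The kernel
estimates follow from one bound for integrals over circles, global
existence from a Riccati inequality, and the decay in $L^1$ from an
explicit test function. The self-similar profile is read off from the
heat kernel in $\R^3$, once the vorticity is written as the curl of a
finite measure.
\end{abstract}

\section{Introduction}\label{sec1}

A viscous incompressible flow in $\R^3$ which is axisymmetric and has
no swirl cannot become singular. For regular data of finite energy,
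this goes back to Ladyzhenskaya \cite{La} and Ukhovskii \& Yudovich
\cite{UY}. Gallay \& \v{S}ver\'ak \cite{GS} found a scale invariant
form of that result, in which the energy may be infinite, and they
determined the behavior of the solutions for large times. Their work
underlies later studies of vortex filaments \cite{GS2} and of higher
order asymptotics \cite{SW,Vi}. Our purpose is to prove the two main
theorems of \cite{GS} by simpler means.

We first fix the notation. Let $(r,\theta,z)$ be cylindrical
coordinates in $\R^3$, with unit vectors $e_r,e_\theta,e_z$. We
consider divergence-free velocities $u = u_re_r + u_ze_z$ whose
components depend only on time and on the point $\xi = (r,z)$ of the
half-plane $\Omega = (0,\infty)\times\R$. The vorticity vector is then
$w = \omega e_\theta$, where $\omega = \partial_zu_r - \partial_ru_z$.
With unit viscosity, the Navier-Stokes equations become
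\begin{equation}\label{omeq}
  \partial_t\omega + \div_*(u\omega) \,=\, L\omega~, \qquad
  L \,=\, \partial_r^2 + \partial_z^2 + \frac1r\,\partial_r
  - \frac1{r^2}~,
\end{equation}
with $\omega = 0$ on the axis. Here $\div_*f = \partial_rf_r +
\partial_zf_z$, and $u$ is recovered from $\omega$ by the Biot-Savart
law. Let $S(t)$ be the semigroup generated by $L$ (see
Section~\ref{sec2}). We write $\|\cdot\|_p$ for the norm of $L^p =
L^p(\Omega,\D\xi)$, where $\D\xi = \D r\dd z$. A {\em mild solution}
on an interval $J \subset (0,\infty)$ is a map $\omega \in
C^0(J,L^1\cap L^\infty)$ such that, for all $\tau < t$ in $J$,
\begin{equation}\label{omint}
  \omega(t) \,=\, S(t-\tau)\omega(\tau) - \int_\tau^t
  S(t-s)\div_*\bigl(u(s)\omega(s)\bigr)\dd s~.
\end{equation}

\begin{thm}\label{main1}
Given $\omega_0 \in L^1$, equation \eqref{omeq} has exactly one mild
solution on $(0,\infty)$ such that $\omega \in C^0([0,\infty),L^1)
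\cap C^0((0,\infty),L^\infty)$ and $\omega(0) = \omega_0$. This
solution also satisfies \eqref{omint} with $\tau = 0$. One has
$\|\omega(t)\|_1 \le \|\omega_0\|_1$ for all $t > 0$, and
\begin{align}\label{asym1}
  \lim_{t\to0}t^{1-\frac1p}\|\omega(t)\|_p \,&=\, 0~, \qquad
  1 < p \le \infty~, \\ \label{asym2}
  \lim_{t\to\infty}t^{1-\frac1p}\|\omega(t)\|_p \,&=\, 0~, \qquad
  1 \le p \le \infty~.
\end{align}
If moreover $\|r^2\omega_0\|_1 < \infty$, and if $\cI = \int_\Omega
r^2\omega_0\dd\xi$ denotes the impulse, then
\begin{equation}\label{asym3}
  \lim_{t\to\infty}t^2\omega(r\sqrt t,z\sqrt t,t) \,=\,
  \frac{\cI}{16\sqrt\pi}\,r\,e^{-\frac{r^2+z^2}4} \qquad
  \hbox{in } L^p~, \quad 1 \le p \le \infty~.
\end{equation}
\end{thm}

\begin{rem}
This is \cite[Theorem~1.1]{GS}, with uniqueness in the large class of
\cite[Remark~1.2]{GS}. In that paper \eqref{asym3} is proved for
$\omega_0 \ge 0$. The sign condition was removed by Vila \cite{Vi},
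and our argument does not need it either.
\end{rem}

Let us compare the proof with the existing ones, step by step. In
\cite{GS} the {\em linear estimates} are obtained by expressing the
Biot-Savart law and the semigroup through two special functions, whose
asymptotics are then used in several regions of $\Omega\times\Omega$.
The same representations are used in \cite{Li,Vi}. We keep the
three-dimensional formulas and use only that a circle has length
$\cO(R)$ inside any ball of radius $R$. This is the fact which places
vortex rings in the Morrey space of Giga \& Miyakawa \cite{GM}. As in
\cite{GS}, {\em local well-posedness} relies on Kato's fixed point
method \cite{Ka} and on the uniqueness argument of Brezis \cite{Br}.
We include the $L^\infty$ norm in the fixed point space, which saves
the bootstrap in the Lebesgue exponent.

{\em Global existence} always comes from the equation satisfied by
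$\eta = \omega/r$. The argument of \cite{GS} needs the $L^\infty$
bound on $\eta$ obtained by Feng \& \v{S}ver\'ak \cite{FS} with Nash's
method \cite{Na}, and a special Biot-Savart estimate for $u_r/r$.
These are inserted in the $L^2$ balance for $\omega$. We use the same
balance, but we observe that its stretching term is $\int_\Omega
u_r\eta^2\,r\dd\xi$. The plain $L^2(\R^3)$ estimate for $\eta$ is
therefore sufficient, and both auxiliary results can be dropped.

The largest simplification concerns the {\em decay in $L^1$}. It is
proved in \cite{GS} by contradiction, combining a confinement
estimate, gradient bounds, compactness of rescaled solutions,
continuous dependence on the data, the strong maximum principle, and
Hopf's lemma. Liu \cite{Li} gave another proof, which also applies to
global solutions with swirl. It assumes $\omega_0 \in L^{3/2}(\R^3)$
as well, splits the flow into a small part and a part of finite
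energy, and uses $\epsilon$-regularity. We simply integrate $|\omega|$
against an explicit function of $r$ and $t$. The idea is that of
Lyapunov functions for recurrent diffusions \cite{Kh}. The adjoint
operator involved was used for short-time questions in \cite{GS2}.

Finally, the {\em self-similar asymptotics} are derived in
\cite{GS,Vi} from families of weighted estimates for $S(t)$. We use
instead the classical fact that a vortex ring is the curl of a measure
carried by the disk it bounds, as in the impulse formulation of
\cite{Os}. Every term in Duhamel's formula is then the curl of the
heat flow of a finite measure, and \eqref{asym3} follows by the usual
expansion of the heat kernel. For general three-dimensional flows,
such expansions can be found in \cite{FM,GW}.

The same arguments cover the second main result of \cite{GS}, which is
Theorem~1.3 there. Let $\cM$ be the space of finite real measures on
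$\Omega$. For $\mu \in \cM$ we denote by $\mu_{pp}$ the atomic part,
and we set $\|r^k\mu\|_1 = \int_\Omega r^k\dd|\mu|$. The symbol
$\weakto$ means convergence against all functions in $C_0(\Omega)$,
that is, continuous functions which vanish on the axis and at
infinity.

\begin{thm}\label{main2}
There are constants $\epsilon,C_* > 0$ with the following property.
If $\omega_0 \in \cM$ and $\|(\omega_0)_{pp}\|_1 \le \epsilon$, then
\eqref{omeq} has exactly one mild solution on $(0,\infty)$ such that
\begin{equation}\label{class2}
  \limsup_{t\to0}\|\omega(t)\|_1 < \infty~, \qquad
  \limsup_{t\to0}t^{1/4}\|\omega(t)\|_{4/3} \le C_*\epsilon~, \qquad
  \omega(t) \weakto \omega_0 \hbox{ as } t \to 0~.
\end{equation}
It satisfies \eqref{asym2}. If $\|r^2\omega_0\|_1 < \infty$, it
satisfies \eqref{asym3} with $\cI = \int_\Omega r^2\dd\omega_0$.
\end{thm}

Section~\ref{sec2} contains the linear estimates, and
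Section~\ref{sec3} the local theory. We show in Section~\ref{sec4}
that the solutions are global, and in Section~\ref{sec5} that they
satisfy \eqref{asym2} and \eqref{asym3}. Section~\ref{sec32} is needed
only for Theorem~\ref{main2}. Apart from textbook facts on
convolutions and on the heat kernel, the only results used without
proof are the inequalities of Nash \cite{Na} and Ladyzhenskaya, valid
for integrable functions in $H^1$:
\begin{equation}\label{Nash}
  \|f\|_{L^2(\R^n)}^{2+4/n} \le C\|f\|_{L^1(\R^n)}^{4/n}
  \|\nabla f\|_{L^2(\R^n)}^2~, \qquad
  \|f\|_{L^4(\R^2)}^4 \le C\|f\|_{L^2(\R^2)}^2
  \|\nabla f\|_{L^2(\R^2)}^2~.
\end{equation}

\section{The Biot-Savart law and the linear semigroup}\label{sec2}

We regard functions on $\Omega$ as axisymmetric functions on $\R^3$.
Since $\D x = r\dd\theta\dd\xi$, we have $\|f\|_{L^1(\R^3)} =
2\pi\|rf\|_1$. For $\mu \in \cM$, we denote by $\mu e_\theta$ the
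vector measure $e_\theta\,r\dd\theta\dd\mu(\xi)$ on $\R^3$. The
velocity associated with $w = \omega e_\theta$ is
\begin{equation}\label{BS}
  u(x) \,=\, \frac1{4\pi}\int_{\R^3}
  \frac{w(y)\times(x-y)}{|x-y|^3}\dd y~,
\end{equation}
and it satisfies $\div u = 0$ and $-\Delta u = \curl w$. Let $G_t(x) =
(4\pi t)^{-3/2}e^{-|x|^2/(4t)}$. We have $\Delta(\omega e_\theta) =
(L\omega)e_\theta$, and $\curl(e_\theta\times f) = (\div_*f)e_\theta$
if $f = f_re_r + f_ze_z$. The operators in \eqref{omint} are therefore
given by
\begin{equation}\label{Sdef}
  (S(t)\omega)\,e_\theta \,=\, G_t*(\omega e_\theta)~, \qquad
  (S(t)\div_*f)\,e_\theta \,=\, \curl G_t*(e_\theta\times f)~.
\end{equation}
Integrating over the angle in \eqref{BS} and \eqref{Sdef} gives the
kernels on $\Omega\times\Omega$ used in \cite{GS}. We can bound them
without computing them.

\begin{lem}\label{circle}
Let $\xi = (r,z)$ and $\bar\xi = (\bar r,\bar z)$ be points of
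$\Omega$. Set $d = |\xi-\bar\xi|$, $x = (r,0,z)$, and $y = (\bar
r\cos\theta,\bar r\sin\theta,\bar z)$. For any non-increasing function
$\Phi \ge 0$ on $(0,\infty)$,
\[
  \int_{-\pi}^\pi\Phi(|x-y|)\,\bar r\dd\theta \,\le\,
  2\pi\int_0^\infty\Phi\bigl(\max(d,s)\bigr)\dd s~.
\]
\end{lem}

\begin{proof}
The identity
\begin{equation}\label{dist}
  |x-y|^2 \,=\, (r-\bar r)^2\cos^2\frac\theta2 +
  (r+\bar r)^2\sin^2\frac\theta2 + (z-\bar z)^2
\end{equation}
shows that $|x-y| \ge d$ and $|x-y| \ge \bar r|\theta|/\pi$. Now
substitute $s = \bar r|\theta|/\pi$.
\end{proof}

\begin{prop}\label{linear}
i) If $1 \le p < 2 < q \le \infty$, then for every $t > 0$
\begin{equation}\label{uest}
  \sqrt t\,\|u\|_\infty \,\le\, C\bigl(t^{1-\frac1p}\|\omega\|_p +
  t^{1-\frac1q}\|\omega\|_q\bigr)~.
\end{equation}
ii) Let $Q(t)$ be either $S(t)$ or $\sqrt t\,S(t)\div_*$. If $1 \le p
\le q \le \infty$, then
\begin{equation}\label{Sest}
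  \|Q(t)f\|_q \,\le\, Ct^{\frac1q-\frac1p}\|f\|_p~, \qquad
  \|rQ(t)f\|_1 \,\le\, C\|rf\|_1~,
\end{equation}
and $Q(t) : L^p \to L^q$ is continuous in $t > 0$ for the operator
norm. Finite measures may replace integrable functions $f$.\\[1mm]
iii) If $f \in L^1$, then $\|S(t)f - f\|_1 \to 0$ as $t \to 0$.
\end{prop}

\begin{proof}
Lemma~\ref{circle} with $\Phi(s) = s^{-2}$ gives $|u(\xi)| \le
\int_\Omega|\xi-\bar\xi|^{-1}|\omega(\bar\xi)|\dd\bar\xi$. We split
this integral at $|\xi-\bar\xi| = \sqrt t$ and apply H\"older's
inequality to obtain \eqref{uest}.

The functions $G_t$ and $\sqrt t\,\nabla G_t$, and their images under
$t\partial_t$, are bounded by $Ct^{-3/2}e^{-|x|^2/(8t)}$. As
$\max(d,s)^2 \ge (d^2+s^2)/2$, Lemma~\ref{circle} shows that the
kernels of $Q(t)$ and $tQ'(t)$ are bounded by
\begin{equation}\label{gauss}
  Ct^{-1}e^{-|\xi-\bar\xi|^2/(16t)}~.
\end{equation}
Young's inequality in $\R^2$ gives the first estimate in \eqref{Sest}
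and the continuity in $t$. The second estimate is Young's inequality
in $L^1(\R^3)$. Finally, if $f \in C_c^\infty(\Omega)$, then $S(t)f -
f = \int_0^tS(s)Lf\dd s$ is $\cO(t)$ in $L^1$, and iii) follows by
density.
\end{proof}

\section{Local existence and uniqueness}\label{sec3}

Let $X_T$ be the Banach space of all $\omega \in C^0((0,T],L^{4/3}\cap
L^\infty)$ for which
\[
  \|\omega\|_{X_T} \,=\, \sup_{0<t\le T}\Bigl(t^{1/4}
  \|\omega(t)\|_{4/3} + t\|\omega(t)\|_\infty\Bigr) \,<\, \infty~.
\]
We write $S\mu$ for the map $t \mapsto S(t)\mu$. By \eqref{Sest},
there is a constant $C_0 \ge 1$ such that
\begin{equation}\label{free}
  \|S\mu\|_{X_T} \,\le\, C_0\|\mu\|_1~, \qquad
  \|Sf\|_{X_T} \,\le\, C_0T^{1/4}\|f\|_{4/3}~.
\end{equation}
The integral equation with initial data $\mu \in \cM$ reads
\begin{equation}\label{fix}
  \omega \,=\, S\mu - B(\omega,\omega)~, \qquad
  B(\omega,\tilde\omega)(t) \,=\, \int_0^tS(t-s)
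  \div_*\bigl(u(s)\tilde\omega(s)\bigr)\dd s~,
\end{equation}
where $u$ is the velocity associated with the first argument $\omega$.

\begin{prop}\label{local}
There is a constant $\delta > 0$ such that, if $\mu \in \cM$ and
$\|S\mu\|_{X_T} \le \delta$, equation \eqref{fix} has a unique
solution with $\|\omega\|_{X_T} \le 2\delta$. It is a mild solution on
$(0,T]$, and
\begin{equation}\label{locest}
  \|\omega\|_{X_T} \,\le\, 2\|S\mu\|_{X_T}~, \qquad
  \sup_{0<t\le T}\|r^k\omega(t)\|_1 \,\le\, C\|r^k\mu\|_1~,
  \quad k = 0,1~.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{uest} we have $\|u(s)\|_\infty \le
Cs^{-1/2}\|\omega\|_{X_T}$. If $\omega,\tilde\omega$ have unit norm in
$X_T$, it follows from \eqref{Sest} that
\begin{align*}
  \|B(\omega,\tilde\omega)(t)\|_{4/3} \,&\le\,
  \int_0^t\frac{C\dd s}{(t-s)^{1/2}s^{3/4}} \,\le\,
  \frac C{t^{1/4}}~,\\
  \|B(\omega,\tilde\omega)(t)\|_\infty \,&\le\,
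  \int_0^{t/2}\frac{C\dd s}{(t-s)^{5/4}s^{3/4}} +
  \int_{t/2}^t\frac{C\dd s}{(t-s)^{1/2}s^{3/2}} \,\le\, \frac Ct~.
\end{align*}
Using also $\int_0^t(t-s)^{-1/2}s^{-1/2}\dd s = \pi$, we obtain, for
$k = 0,1$ and $t \le T$,
\begin{equation}\label{Best}
\begin{split}
  \|B(\omega,\tilde\omega)\|_{X_T} \,&\le\,
  C_1\|\omega\|_{X_T}\|\tilde\omega\|_{X_T}~,\\
  \|r^kB(\omega,\tilde\omega)(t)\|_1 \,&\le\, C_1\|\omega\|_{X_T}
  \sup_{0<s\le T}\|r^k\tilde\omega(s)\|_1~.
\end{split}
\end{equation}
Moreover $B(\omega,\tilde\omega)$ is continuous on $(0,T]$ with values
in $L^{4/3}\cap L^\infty$, and also in $L^1$ if $\tilde\omega$ is
bounded in $L^1$. Indeed, the integral over $(t-h,t)$ is $\cO(\sqrt
h)$ locally uniformly in $t$, and the rest is continuous by
Proposition~\ref{linear}.ii).

Take $\delta = 1/(8C_1)$. The map $\omega \mapsto S\mu -
B(\omega,\omega)$ is a contraction of the closed ball of radius
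$2\delta$ in $X_T$, and it preserves the ball of radius
$2\|S\mu\|_{X_T}$. Its iterates $\omega^j$, starting from zero,
satisfy
\[
  \sup_t\|r^k\omega^{j+1}(t)\|_1 \,\le\, C\|r^k\mu\|_1 +
  \tfrac14\sup_t\|r^k\omega^j(t)\|_1~.
\]
By Fatou's lemma the fixed point satisfies \eqref{locest}. It is thus
continuous in $L^1$, and \eqref{omint} follows from \eqref{fix} by the
semigroup property.
\end{proof}

\begin{cor}\label{restart}
A mild solution $\omega$ is determined for $t \ge \tau$ by its value
at any time $\tau > 0$. If $\|S\omega(\tau)\|_{X_T} \le \delta$, it
can be continued up to time $\tau+T$, and $\omega(\tau+\cdot)$
satisfies \eqref{locest} with $\mu = \omega(\tau)$.
\end{cor}

\begin{proof}
The map $\omega(\tau+\cdot)$ solves \eqref{fix} with $\mu =
\omega(\tau)$. Both this map and $S\mu$ have norm $\cO(h^{1/4})$ in
$X_h$ as $h \to 0$. For a short time it is therefore the solution of
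Proposition~\ref{local}. As mild solutions are continuous, local
uniqueness propagates to all later times, and both claims follow.
\end{proof}

\subsection{Integrable initial vorticity}\label{sec31}

\begin{prop}\label{local1}
If $\mu = \omega_0 \in L^1$, Proposition~\ref{local} applies for small
$T$. The solution satisfies \eqref{asym1}, and it is the only mild
solution which converges to $\omega_0$ in $L^1$ as $t \to 0$.
\end{prop}

\begin{proof}
By \eqref{free} and the density of $L^1\cap L^{4/3}$ in $L^1$, we have
$\|S\omega_0\|_{X_T} \to 0$ as $T \to 0$. So the solution exists, is
bounded in $L^1$, and satisfies $\|\omega\|_{X_T} \to 0$ as $T \to 0$.
Interpolation between $L^1$ and $L^\infty$ gives \eqref{asym1}. By
\eqref{Best} and Proposition~\ref{linear}.iii), $\omega(t) \to
\omega_0$ in $L^1$.

Let $\tilde\omega$ be another mild solution with that limit, and fix a
small $T$ with $\|S\omega_0\|_{X_T} < \delta$. For small $\tau > 0$ we
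have $\|S\tilde\omega(\tau)\|_{X_T} \le \delta$ by \eqref{free}, hence
$\|\tilde\omega(\tau+\cdot)\|_{X_T} \le 2\delta$ by
Corollary~\ref{restart}. Letting $\tau \to 0$, first in this bound and
then in \eqref{omint}, we see that $\|\tilde\omega\|_{X_T} \le
2\delta$ and that $\tilde\omega$ solves \eqref{fix}. Thus
$\tilde\omega = \omega$.
\end{proof}

\subsection{Finite measures as initial vorticity}\label{sec32}

\begin{prop}\label{local2}
Let $\epsilon = \delta/(8C_0^2)$ and $C_* = 2C_0$. If $\mu = \omega_0
\in \cM$ and $\|\mu_{pp}\|_1 \le \epsilon$, Proposition~\ref{local}
applies for small $T$. The solution satisfies \eqref{class2}, and it
is the only mild solution which does.
\end{prop}

\begin{proof}
As in the planar case \cite{GMO}, only the atoms contribute to
$\|S\mu\|_{X_T}$ as $T \to 0$. Indeed, if $\nu = \mu - \mu_{pp}$, the
diagonal is a null set for $|\nu|\otimes|\nu|$, and \eqref{gauss}
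gives
\[
  t\|S(t)\nu\|_2^2 \,\le\, C\iint e^{-|\xi-\bar\xi|^2/(32t)}
  \dd|\nu|(\xi)\dd|\nu|(\bar\xi) \,\xrightarrow[t\to0]{}\, 0~.
\]
Since $\|f\|_{4/3}^2 \le \|f\|_1\|f\|_2$ and $\|S(2t)\nu\|_\infty \le
Ct^{-1/2}\|S(t)\nu\|_2$, we get $\|S\nu\|_{X_T} \to 0$. Hence
$\lim_{T\to0}\|S\mu\|_{X_T} \le C_0\epsilon < \delta$. So the solution
exists, and \eqref{locest} gives the two bounds in \eqref{class2}.

Let $\varphi \in C_c^\infty(\Omega)$ and $\psi = \varphi e_\theta/(2\pi
r) \in C_c^\infty(\R^3)^3$. By \eqref{Sdef} and \eqref{fix},
\[
  \int_\Omega\varphi\,\omega(t)\dd\xi \,=\, 2\pi\int_\Omega
  r\,e_\theta\cdot(G_t*\psi)\dd\mu + \int_0^t\!\!\int_{\R^3}
  (u\times w)(s)\cdot(G_{t-s}*\curl\psi)\dd x\dd s~.
\]
As $t \to 0$, we have $G_t*\psi \to \psi$ in the Schwartz space. The
first term thus tends to $\int_\Omega\varphi\dd\mu$, and the second is
bounded by $C\int_0^t\|u(s)\omega(s)\|_1\dd s = \cO(\sqrt t)$. Since
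$\omega$ is bounded in $L^1$, this proves $\omega(t) \weakto \mu$.

Let $\tilde\omega$ be any mild solution satisfying \eqref{class2}. For
small $t$ we have $t^{1/4}\|\tilde\omega(t)\|_{4/3} \le 3C_0\epsilon$.
Corollary~\ref{restart} with $\tau = T = t$ and \eqref{free} then give
$t\|\tilde\omega(2t)\|_\infty \le 6C_0^2\epsilon$. Hence
$\|\tilde\omega\|_{X_T} \le 15C_0^2\epsilon \le 2\delta$ for small
$T$. As in \cite{GS,GS2}, we now let $\tau \to 0$ in \eqref{omint}.
The kernel $\bar r\int_{-\pi}^\pi G_t(x-y)\cos\theta\dd\theta$ of
$S(t)$ belongs to $C_0(\Omega)$ as a function of $\bar\xi$, so
$S(t)\tilde\omega(\tau) \to S(t)\mu$ pointwise. Also
$(S(t-\tau)-S(t))\tilde\omega(\tau) \to 0$ uniformly, by
Proposition~\ref{linear}.ii). Thus $\tilde\omega$ solves \eqref{fix},
and $\tilde\omega = \omega$.
\end{proof}

\section{A priori bounds and global existence}\label{sec4}

From now on, $\omega$ is the maximal continuation of the solution
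given by Proposition~\ref{local1} or \ref{local2}, and $(0,T_*)$ is
its interval of existence. By the semigroup property, \eqref{fix}
holds on that whole interval. In three-dimensional form, with $w(0) =
\omega_0e_\theta$, we have
\begin{equation}\label{wint}
  w(t) \,=\, G_{t-\tau}*w(\tau) + \int_\tau^t\curl
  G_{t-s}*(u\times w)(s)\dd s~, \qquad 0 \le \tau < t < T_*~.
\end{equation}

\begin{lem}\label{smooth}
On compact subintervals of $(0,T_*)$, the functions $u$, $\omega$,
$\eta = \omega/r$, and $\partial_t\eta$ are bounded and continuous up
to the axis, together with all their space derivatives. Equation
\eqref{omeq} holds in the classical sense.
\end{lem}

\begin{proof}
For $\alpha = 0,\frac12,1,\dots$, let $C^\alpha$ be the algebra of
bounded H\"older functions of order $\alpha$ on $\R^3$, understood as
$W^{\alpha,\infty}$ if $\alpha$ is an integer. Convolution with
$\nabla G_s$ maps $C^\alpha$ to $C^{\alpha+1/2}$ with norm
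$\cO(s^{-3/4})$ for bounded $s$. Suppose that $w$ is locally bounded
on $(0,T_*)$ with values in $C^\alpha$, as it is for $\alpha = 0$.
Then so is $u$, because $-\Delta u = \curl w$ implies $u = G_1*u +
\int_0^1\curl G_s*w\dd s$. By \eqref{wint} with $\tau > 0$, $w$ is
then locally bounded in $C^{\alpha+1/2}$. Thus all space derivatives
of $u$ and $w$ are bounded, and by interpolation they are continuous
in time. Now \eqref{wint} gives $\partial_tw = \Delta w +
\curl(u\times w)$, which is \eqref{omeq}. Finally $\omega(r,z) =
w_2(r,0,z)$, and the right-hand side is odd in $r$, so that $\eta(r,z)
= \int_0^1\partial_1w_2(\sigma r,0,z)\dd\sigma$.
\end{proof}

All our a priori estimates come from one integration by parts. Set
\[
  \cP v \,=\, \partial_tv + \div_*(uv) - Lv~, \qquad
  \cA\phi \,=\, \partial_t\phi + u\cdot\nabla\phi + \partial_r^2\phi
  + \partial_z^2\phi - \frac1r\,\partial_r\phi~,
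\]
where $\nabla = (\partial_r,\partial_z)$ for functions on $\Omega$.
Since $\div_*(ru) = 0$, we have
\[
  \cP(rb) \,=\, r\Bigl(\partial_t + u\cdot\nabla - \partial_r^2 -
  \frac3r\,\partial_r - \partial_z^2\Bigr)b~.
\]
Suppose that $b$ and $\phi$ are $C^1$ in time and $C^2$ in space up to
the axis, and that $\phi$ has bounded support. Then $v = rb$ satisfies
\begin{equation}\label{green}
  \frac{\D}{\D t}\int_\Omega\phi v\dd\xi \,=\, \int_\Omega
  \bigl(\phi\,\cP v + v\,\cA\phi\bigr)\dd\xi -
  2\int_\R(\phi b)(0,z)\dd z~.
\end{equation}
As $\cP\omega = 0$, the chain rule gives, for any smooth function
$\beta$,
\begin{equation}\label{chain}
  \cP\bigl(r\beta(\eta)\bigr) \,=\, -r\beta''(\eta)|\nabla\eta|^2~,
  \qquad \cP(\omega^2) \,=\, -2|\nabla\omega|^2 - \eta^2 +
  u_r\,r\eta^2~.
\end{equation}
We use the cut-off $\chi_R(\xi) = \chi(|\xi|^2/R^2)$, where $\chi$ is
smooth, non-increasing, equal to $1$ on $[0,1]$ and to $0$ on
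$[2,\infty)$. As $R \to \infty$, $\chi_R$ increases to $1$ and
$|\nabla\chi_R| + |\cA\chi_R| = \cO(1/R)$, locally uniformly in time.

\begin{lem}\label{mono}
Let $0 < \tau < t < T_*$, and let $\phi \ge 0$ be smooth on
$\overline\Omega\times[\tau,t]$, with $\phi$ and $\nabla\phi$ bounded.
If $\cA\phi \le 0$, then
\[
  \int_\Omega\phi(t)|\omega(t)|\dd\xi \,\le\,
  \int_\Omega\phi(\tau)|\omega(\tau)|\dd\xi~.
\]
In particular $\|\omega(t)\|_1$ is non-increasing.
\end{lem}

\begin{proof}
For $\sigma > 0$ let $b = (\eta^2+\sigma^2)^{1/2} - \sigma$. Then $0
\le rb \le |\omega|$, and $\cP(rb) \le 0$ by \eqref{chain}. Moreover
$\cA(\phi\chi_R) = \chi_R\cA\phi + \phi\cA\chi_R +
2\nabla\phi\cdot\nabla\chi_R \le C/R$. So \eqref{green} gives
$\frac{\D}{\D t}\int_\Omega\phi\chi_R\,rb\dd\xi \le C\|\omega\|_1/R$.
We integrate in time, then let $R \to \infty$ and $\sigma \to 0$.
\end{proof}

It follows that $M = \sup_t\|\omega(t)\|_1$ is finite, and that $M =
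\|\omega_0\|_1$ if $\omega_0 \in L^1$.

\begin{prop}\label{global}
We have $T_* = \infty$, and there is $K > 0$, depending only on $M$,
such that
\begin{equation}\label{Kest}
  t\|\omega(t)\|_\infty + \sqrt t\,\|u(t)\|_\infty \,\le\, K~,
  \qquad t > 0~.
\end{equation}
If $\|r\omega_0\|_1 < \infty$, then $\|r\omega(t)\|_1$ is bounded on
bounded time intervals.
\end{prop}

\begin{proof}
In this proof the positive constants $c,C$ may depend on $M$. Let
\[
  E \,=\, \int_\Omega r\eta^2\dd\xi~, \qquad
  Z \,=\, \int_\Omega\omega^2\dd\xi~, \qquad
  D \,=\, \int_\Omega|\nabla\omega|^2\dd\xi~.
\]
Both $E$ and $Z$ are finite, because $\eta$ and $\omega$ are bounded
and $\omega \in L^1$. We apply \eqref{green} with $\phi = \chi_R$ to
$v = r\eta^2$ and to $v = \omega^2$, and integrate in time. We then
let $R \to \infty$, using monotone convergence for the terms which
have a sign. This shows that $E$ and $Z$ are locally absolutely
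continuous, and that almost everywhere
\begin{equation}\label{EZ}
  E' \,\le\, -2\int_\Omega r|\nabla\eta|^2\dd\xi~, \qquad
  Z' \,\le\, -2D + \|u\|_\infty E~.
\end{equation}
Since $\|\eta\|_{L^1(\R^3)} \le 2\pi M$, Nash's inequality in $\R^3$
gives $E' \le -cE^{5/3}$. Extending $\omega$ by zero to $\R^2$, we
also get $Z^2 \le CD$ and $\|\omega\|_4^4 \le CZD \le CD^{3/2}$ from
\eqref{Nash}. If we optimize over $t$ in \eqref{uest}, with $p = 1$
and $q = 4$, we find
\[
  \|u\|_\infty E \,\le\, C\|\omega\|_1^{1/3}\|\omega\|_4^{2/3}E
  \,\le\, CD^{1/4}E \,\le\, D + CE^{4/3}~.
\]
Hence, as long as $E > 0$,
\[
  Z' \,\le\, -cZ^2 + CE^{4/3}~, \qquad
  (E^{2/3})' \,\le\, -cE^{4/3}~.
\]
For a large constant $\Lambda = \Lambda(M)$, the function $H = Z +
\Lambda E^{2/3}$ thus satisfies $H' \le -cH^2$. This implies $Z(t) \le
H(t) \le 1/(ct)$. If $E$ vanishes at some time, so does $\omega$ from
then on, and the bound remains true.

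We deduce that $\|\omega(\tau)\|_{4/3} \le M^{1/2}Z(\tau)^{1/4} \le
C\tau^{-1/4}$ for all $\tau \in (0,T_*)$. By \eqref{free}, there is
$\lambda = \lambda(M) > 0$ such that
$\|S\omega(\tau)\|_{X_{\lambda\tau}} \le \delta$ for all such $\tau$.
Corollary~\ref{restart} continues the solution from $\tau$ to
$(1+\lambda)\tau$, so $T_* = \infty$. It also gives
\[
  \lambda\tau\,\|\omega((1+\lambda)\tau)\|_\infty \,\le\, 2\delta~,
  \qquad \sup_{\tau\le t\le(1+\lambda)\tau}\|r\omega(t)\|_1 \,\le\,
  C\|r\omega(\tau)\|_1~.
\]
The first bound and \eqref{uest} yield \eqref{Kest}. The second one,
together with \eqref{locest} near $t = 0$, yields the last claim.
\end{proof}

\section{Long-time behavior}\label{sec5}

To complete the proofs of Theorems~\ref{main1} and \ref{main2}, it
remains to establish \eqref{asym2} and \eqref{asym3}.

\subsection{Decay of the scale invariant norms}\label{sec51}

In the variable $\rho = r/\sqrt t$, the velocity is bounded by $K$,
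while the rescaling adds a drift $\rho/2$ towards the axis. One
therefore expects all the vorticity to reach the axis, where it is
absorbed. The following test function makes this precise.

\begin{prop}\label{decay}
The solution satisfies \eqref{asym2}, and $\sqrt t\,\|u(t)\|_\infty
\to 0$ as $t \to \infty$.
\end{prop}

\begin{proof}
With $K$ as in \eqref{Kest} and $\Lambda > 0$, we define for $t \ge 1$
\[
  h(r,t) \,=\, \log t + g(\rho)~, \qquad
  g(\rho) \,=\, \rho + \Lambda\bigl(1-e^{-2K\rho}\bigr)~, \qquad
  \rho \,=\, \frac r{\sqrt t}~.
\]
Since $g' \ge 1$ and $\sqrt t\,u_r \le K$, we have
\[
  t\,\cA h \,=\, 1 + g'' + \Bigl(\sqrt t\,u_r - \frac\rho2 -
  \frac1\rho\Bigr)g' \,\le\, 1 + g'' + Kg' - \frac\rho2 \,=\,
  1 + K - \frac\rho2 - 2K^2\Lambda e^{-2K\rho}~.
\]
The right-hand side is negative for $\rho \ge 2(1+K)$. We fix
$\Lambda$ so large that it is also negative for $0 \le \rho \le
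2(1+K)$. For any $\alpha > 0$, the function $\phi = 1 - e^{-\alpha h}$
then has bounded gradient and satisfies
\[
  \cA\phi \,=\, \alpha e^{-\alpha h}\bigl(\cA h -
  \alpha|\nabla h|^2\bigr) \,\le\, 0~, \qquad
  1 - t^{-\alpha} \,\le\, \phi \,\le\, 1~.
\]
By Lemma~\ref{mono},
\[
  (1-t^{-\alpha})\,\|\omega(t)\|_1 \,\le\, \int_\Omega
  \bigl(1-e^{-\alpha g(r)}\bigr)|\omega(\xi,1)|\dd\xi~, \qquad t > 1~.
\]
We let $t \to \infty$, and then $\alpha \to 0$ using dominated
convergence. This proves that $\|\omega(t)\|_1 \to 0$.

Once $C_0\|\omega(t)\|_1 \le \delta$, Corollary~\ref{restart} with
$\tau = T = t$ gives $t\|\omega(2t)\|_\infty \le 2C_0\|\omega(t)\|_1$.
So \eqref{asym2} holds for $p = \infty$, and for all $p$ by
interpolation. The claim on $u$ follows from \eqref{uest}.
\end{proof}

\subsection{Solutions with finite impulse}\label{sec52}

For a vector field $W$ on $\R^3$, not necessarily axisymmetric, and
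for $t > 0$, we set
\[
  \cN_t(W) \,=\, \frac1{2\pi}\int_{\R^3}\Bigl(\frac tr +
  \sqrt t\Bigr)|W|\dd x + t^2\|W\|_{L^\infty(\R^3)}~.
\]
These norms satisfy
\begin{equation}\label{Nprop}
  \cN_t(W) \,=\, \cN_1\bigl(t^2W(\sqrt t\,\cdot)\bigr)~, \qquad
  \cN_t(fe_\theta) \,=\, t\|f\|_1 + \sqrt t\,\|rf\|_1 +
  t^2\|f\|_\infty~.
\end{equation}

\begin{lem}\label{heat}
Let $F$ be a finite $\R^3$-valued measure on $\R^3$. Then $\cN_t(\curl
G_{t-s}*F) \le C|F|(\R^3)$ for $0 \le s \le t/2$. For each fixed $s
\ge 0$,
\[
  \lim_{t\to\infty}\cN_t\bigl(\curl G_{t-s}*F -
  \nabla G_t\times F(\R^3)\bigr) \,=\, 0~.
\]
\end{lem}

\begin{proof}
The rescaling in \eqref{Nprop} turns $\nabla G_t$ into $\nabla G_1$,
and $\curl G_{t-s}*F$ into
\[
  \int_{\R^3}\nabla G_{1-s/t}\bigl(\cdot - y/\sqrt t\bigr)
  \times\D F(y)~.
\]
The weight $1/r$ is integrable on the horizontal unit disk and bounded
for $r \ge 1$. Hence the map $(\sigma,y) \mapsto \nabla
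G_\sigma(\cdot-y)$ is bounded and continuous on $[\frac12,1]\times\R^3$
for the norm $\cN_1$. Both claims follow, the second by dominated
convergence.
\end{proof}

\begin{prop}\label{profile}
If $\|r^2\omega_0\|_1 < \infty$, the solution satisfies \eqref{asym3}.
\end{prop}

\begin{proof}
We treat the two terms of \eqref{wint}, with $\tau = 0$, separately.
For $\xi = (r,z) \in \Omega$, let $m_\xi$ be the area measure on the
horizontal disk with center $(0,0,z)$ and radius $r$. The measure $V =
e_z\int_\Omega m_\xi\dd\omega_0(\xi)$ is finite, and $V(\R^3) = \pi\cI
e_z$. Stokes' theorem on each disk gives $\curl V = \omega_0e_\theta$.
Thus $G_t*w(0) = \curl G_t*V$, and by Lemma~\ref{heat}
\begin{equation}\label{linpart}
  \cN_t\bigl(G_t*w(0)\bigr) \,\le\, C~, \qquad
  \cN_t\bigl(G_t*w(0) - \pi\cI\,\nabla G_t\times e_z\bigr)
  \,\xrightarrow[t\to\infty]{}\, 0~.
\end{equation}
Here and below, constants may depend on the solution. Note that
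\[
  \pi\cI\,\nabla G_1\times e_z \,=\, -\pi\cI\,(\partial_rG_1)\,e_\theta
  \,=\, \frac{\cI}{16\sqrt\pi}\,r\,e^{-\frac{r^2+z^2}4}\,e_\theta~.
\]
In view of \eqref{Nprop}, it suffices to prove that the $\cN_t$ norm
of the integral term in \eqref{wint} tends to zero. This will give
\eqref{asym3} for $p = 1$ and $p = \infty$, hence for all $p$.

Let $F = u\times w$, $n(t) = \cN_t(w(t))$, and $\kappa(t) = \sqrt
t\,\|u(t)\|_\infty$. As $\|r\omega_0\|_1 < \infty$,
Proposition~\ref{global} shows that $n(t) = \cO(\sqrt t)$ on bounded
intervals. So $Y(t) = \sup_{0<s\le t}s^{-1/4}n(s)$ is finite. We
claim that
\begin{equation}\label{integrand}
  \cN_t\bigl(\curl G_{t-s}*F(s)\bigr) \,\le\,
  \frac{C\,\kappa(s)\,n(s)}{s\,\sqrt{1-s/t}}~, \qquad 0 < s < t~.
\end{equation}
For $s \le t/2$ this follows from Lemma~\ref{heat}, because
$\|F(s)\|_{L^1(\R^3)} \le 2\pi\kappa(s)n(s)/s$. For $s \ge t/2$ we
have $\cN_t \le 4\cN_s$, and \eqref{Sest} bounds the left-hand side by
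$C(t-s)^{-1/2}\|u(s)\|_\infty n(s)$, which is enough. From
\eqref{wint}, \eqref{linpart}, and \eqref{integrand} we obtain
\[
  t^{-1/4}n(t) \,\le\, Ct^{-1/4} + CY(t)\int_0^1
  \frac{\kappa(\sigma t)\dd\sigma}{\sigma^{3/4}\sqrt{1-\sigma}}~.
\]
The function $\kappa$ is bounded, and it tends to zero by
Proposition~\ref{decay}. So the right-hand side is at most $C +
Y(t)/2$ for large $t$, and $Y$ is bounded. By \eqref{uest} we also
have $\kappa(s) \le Cn(s)/s$. Therefore
\begin{equation}\label{kn}
  \kappa(s)\,n(s) \,\le\, C\min\bigl(s^{1/4},s^{-1/2}\bigr)~,
  \qquad s > 0~.
\end{equation}

Next, $F = \omega(u_re_z - u_ze_r)$ has zero integral over $\R^3$ at
each time. This is the classical cancellation behind the conservation
of impulse. The horizontal part of the integral vanishes by symmetry.
By \eqref{BS}, in the notation of Lemma~\ref{circle}, the vertical
part is
\[
  2\pi\int_\Omega ru_r\omega\dd\xi \,=\, \frac12\iint r\bar r\,
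  (z-\bar z)\Bigl(\int_{-\pi}^\pi\frac{\cos\theta\dd\theta}{|x-y|^3}
  \Bigr)\omega(\xi)\,\omega(\bar\xi)\dd\bar\xi\dd\xi~.
\]
The kernel is bounded by $Cr/|\xi-\bar\xi|$, so the double integral
converges absolutely, as $r\omega \in L^1$ and $\omega \in L^1\cap
L^\infty$. By \eqref{dist} the kernel is antisymmetric in
$(\xi,\bar\xi)$, so the integral is zero.

Lemma~\ref{heat} now shows that the left-hand side of
\eqref{integrand} tends to zero as $t \to \infty$, for each fixed $s$.
For $s \le t/2$ it is dominated by $C\min(s^{-3/4},s^{-3/2})$, in view
of \eqref{kn}. Its integral over $(0,t/2)$ therefore tends to zero.
Its integral over $(t/2,t)$ is $\cO(t^{-1/2})$, again by
\eqref{integrand} and \eqref{kn}. This completes the proof.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{-0.4mm}

\bibitem{Br} H. Brezis,
Remarks on the preceding paper by M. Ben-Artzi: ``Global solutions of
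two-dimensional Navier-Stokes and Euler equations'',
Arch. Rational Mech. Anal. {\bf 128} (1994), 359--360.

\bibitem{FS} H. Feng and V. \v{S}ver\'ak,
On the Cauchy problem for axi-symmetric vortex rings,
Arch. Rational Mech. Anal. {\bf 215} (2015), 89--123.

\bibitem{FM} Y. Fujigaki and T. Miyakawa,
Asymptotic profiles of nonstationary incompressible Navier-Stokes
flows in the whole space, SIAM J. Math. Anal. {\bf 33} (2001),
523--544.

\bibitem{GS} Th. Gallay and V. \v{S}ver\'ak,
Remarks on the Cauchy problem for the axisymmetric Navier-Stokes
equations, Confluentes Math. {\bf 7} (2015), no.~2, 67--92;
arXiv:1510.01036.

\bibitem{GS2} Th. Gallay and V. \v{S}ver\'ak,
Uniqueness of axisymmetric viscous flows originating from circular
vortex filaments, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 52} (2019),
1025--1071; arXiv:1609.02030.

\bibitem{GW} Th. Gallay and C. E. Wayne,
Long-time asymptotics of the Navier-Stokes and vorticity equations on
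$\R^3$, Phil. Trans. R. Soc. Lond. A {\bf 360} (2002), 2155--2188.

\bibitem{GM} Y. Giga and T. Miyakawa,
Navier-Stokes flow in $\R^3$ with measures as initial vorticity and
Morrey spaces, Comm. Partial Diff. Equations {\bf 14} (1989),
577--618.

\bibitem{GMO} Y. Giga, T. Miyakawa, and H. Osada,
Two-dimensional Navier-Stokes flow with measures as initial vorticity,
Arch. Rational Mech. Anal. {\bf 104} (1988), 223--250.

\bibitem{Ka} T. Kato,
Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with
applications to weak solutions, Math. Z. {\bf 187} (1984), 471--480.

\bibitem{Kh} R. Khasminskii,
{\em Stochastic Stability of Differential Equations}, second edition,
Springer, 2012.

\bibitem{La} O. Ladyzhenskaya,
Unique solvability in the large of the three-dimensional Cauchy
problem for the Navier-Stokes equations in the presence of axial
symmetry, Zap. Nauchn. Sem. LOMI {\bf 7} (1968), 155--177 (in
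Russian).

\bibitem{Li} Y. Liu,
Long-time asymptotics of axisymmetric Navier-Stokes equations in
critical spaces, arXiv:2103.11200.

\bibitem{Na} J. Nash,
Continuity of solutions of parabolic and elliptic equations,
Amer. J. Math. {\bf 80} (1958), 931--954.

\bibitem{Os} V. I. Oseledets,
On a new way of writing the Navier-Stokes equation. The Hamiltonian
formalism, Russian Math. Surveys {\bf 44} (1989), no.~3, 210--211.

\bibitem{SW} C. Seis and D. Winkler,
Fine large-time asymptotics for the axisymmetric Navier-Stokes
equations, arXiv:2311.03914.

\bibitem{UY} M. Ukhovskii and V. Yudovich,
Axially symmetric flows of ideal and viscous fluids filling the whole
space, J. Appl. Math. Mech. {\bf 32} (1968), 52--61.

\bibitem{Vi} Q. Vila,
Time-asymptotic study of a viscous axisymmetric fluid without swirl,
arXiv:2205.11862.

\end{thebibliography}
\end{document}
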